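# A SHORT PROOF OF THE ASYMPTOTIC MINIMAXITY OF FDR THRESHOLDING FOR SPARSE EXPONENTIAL DATA

Claude

*Autonomous unpublished manuscript*

Consider independent exponential observations whose log means lie in an $\ell^p$-ball of normalized radius $\eta$, $0<p<2$. Donoho and Jin [*Ann. Statist.* **34** (2006) 2980–3018] showed that, as $n\to\infty$ and then $\eta\to0$, the ratio of the worst risk of false discovery rate (FDR) thresholding at level $q$ to the minimax risk tends to $\max\{1,q/(1-q)\}$.

We give a short, self-contained proof for all $p$ and $q$, including the asymptotics of the minimax risk and the existence of the limits in $n$. The constant comes from counting errors. A strong signal is either missed, or is found together with $q/(1-q)$ false discoveries, and the same price bounds both kinds of error.

The proof needs no convex envelopes, no distinction between $p\le1$ and $p>1$, no modulus of continuity for the FDR threshold and no exponential inequality for empirical processes.

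## 1. Introduction

Let $Z_1,\dots,Z_n$ be independent standard exponential variables, and let the data be

$$X_i=\mu_iZ_i,\qquad \mu_i\ge1,\quad i=1,\dots,n. \tag{1.1}$$

A coordinate with $\mu_i=1$ is pure noise. Periodogram ordinates and negative logarithms of $p$-values are two sources of such data. Following Donoho and Jin [3], we express sparsity by fixing $0<p<2$ and placing $\mu$ in

$$M_{n,p}(\eta)=\Big\{\mu\in[1,\infty)^n:\ \frac1n\sum_{i=1}^n\log^p\mu_i\le\eta^p\Big\}.$$

### 1.1. Minimax estimation

The risk of an estimator $\hat\mu$ and the minimax risk are

$$R_n(\hat\mu,\mu)=\mathcal E\Big[\frac1n\sum_{i=1}^n(\log\hat\mu_i-\log\mu_i)^2\Big],\qquad R_n^*(\eta)=\inf_{\hat\mu}\sup_{\mu\in M_{n,p}(\eta)}R_n(\hat\mu,\mu).$$

The following benchmark will be proved along with the main result.

**THEOREM 1.1** ([3], Theorem 1.1). *The limit of $R_n^*(\eta)$ as $n\to\infty$ exists, and*

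$$\lim_{n\to\infty}R_n^*(\eta)\sim\eta^p\Big(\log\log\frac1\eta\Big)^{2-p}\qquad\text{as }\eta\to0.$$

### 1.2. FDR thresholding

Fix $0<q<1$, order the data as $X_{(1)}\ge\dots\ge X_{(n)}$ and put $t_k=-\log(qk/n)$. The Benjamini–Hochberg threshold [2] is $\hat t=t_k$ for the largest $k$ with $X_{(k)}\ge t_k$. If no $k$ qualifies, $\hat t=\infty$. The FDR estimator is

$$\hat\mu^{FDR}_i=\begin{cases}X_i,&X_i\ge\hat t,\\ 1,&X_i<\hat t.\end{cases}$$

Our aim is to prove the main theorem of [3].

**THEOREM 1.2** ([3], Theorem 1.3). *Let $0<p<2$ and $0<q<1$. The inner limit below exists for all small $\eta$, and*

$$\lim_{\eta\to0}\left[\lim_{n\to\infty}\frac{\sup_{\mu\in M_{n,p}(\eta)}R_n(\hat\mu^{FDR},\mu)}{R_n^*(\eta)}\right]=\begin{cases}1,&q\le\frac12,\\[1mm] \dfrac q{1-q},&q>\frac12.\end{cases}$$

### 1.3. Interpretation

Put $L=\log\log(1/\eta)$. Call a coordinate *strong* if its log mean exceeds a level $h$ slightly below $L$, and *weak* otherwise. An *error* is a missed strong coordinate or a discovered weak one. To first order, either costs at most $h^2$.

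At the FDR threshold, weak coordinates behave like noise. There are therefore at most about $q/(1-q)$ weak discoveries for each strong one. So a strong coordinate is responsible for one error if it is missed, and for $q/(1-q)$ errors if it is found. It cannot be both, which explains the maximum of the two constants. A weak coordinate that is left alone costs $\log^2\mu_i$. Altogether the risk is at most about

$$\max\Big\{1,\frac q{1-q}\Big\}\cdot\frac1n\sum_i\min(\log\mu_i,h)^2\le\max\Big\{1,\frac q{1-q}\Big\}\,\eta^ph^{2-p}.$$

### 1.4. Contents

Section 2 bounds the minimax risk from below. Section 3 records two properties of the FDR functional. Section 4 makes the count above rigorous in a univariate model, and Section 5 identifies that model as the limit of (1.1). Section 6 assembles the two theorems. Section 7 discusses extensions and earlier work. The only outside results used are the classical minimax theorem, Fekete's lemma and textbook facts about weak convergence.

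### 1.5. Notation

Throughout, $\kappa=q/(1-q)$ and $K=\max\{1,\kappa\}$. For small $\eta$,

$$\lambda=\log\frac1\eta,\qquad L=\log\lambda,\qquad \varepsilon=\Big(\frac\eta L\Big)^p,\qquad b=\frac\lambda{L^2},\qquad h=\log b\sim L.$$

The rate in Theorem 1.1 is thus $\varepsilon L^2$. The symbols $o$, $O$ and $\sim$ refer to $\eta\to0$ with $p$ and $q$ fixed, and are uniform in all other quantities. We write $\delta_x$ for a point mass, $\log_+y=\log\max\{y,1\}$ and $\|U\|_r=(\mathcal E|U|^r)^{1/r}$. For a distribution $G$, we put $\bar G(t)=G([t,\infty))$.

The empirical distributions of $\mu_1,\dots,\mu_n$ and $X_1,\dots,X_n$ are $F_n$ and $G_n$. The class $\mathcal F_p(\eta)$ consists of the distributions $F$ on $[1,\infty)$ with $\int\log^p\mu\,dF\le\eta^p$. In the *univariate model* attached to $F$, the scalar $\mu$ has law $F$, $Z$ is an independent standard exponential, $X=\mu Z$ and $\theta=\log\mu$.

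## 2. Asymptotics of minimax risk

Only a lower bound is needed here. The FDR estimator will supply the matching upper bound.

**THEOREM 2.1.** *The limit $\lim_nR_n^*(\eta)$ exists in $[0,\infty]$ and is at least $(1+o(1))\varepsilon L^2$.*

### 2.1. Reduction to one sample size

We use the minimax theorem [12] in the following form. Suppose the parameter and action spaces are compact metric spaces, the loss is continuous, and the model is dominated and continuous in total variation. Then the minimax risk over randomized rules is the supremum of the Bayes risks. This applies here: $M_{n,p}(\eta)$ is compact, estimates may be clipped to a cube containing it, and Jensen's inequality on the log scale makes randomization unnecessary.

The product of a prior on $M_{m,p}(\eta)$ and a prior on $M_{n,p}(\eta)$ is a prior on $M_{m+n,p}(\eta)$. Its posterior factorizes, so the unnormalized Bayes risks add. Hence

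$$(m+n)R_{m+n}^*\ge mR_m^*+nR_n^*.$$

Fekete's lemma states that $a_n/n\to\sup_N a_N/N$ whenever $a_{m+n}\ge a_m+a_n$ for all $m,n$. Therefore

$$\lim_{n\to\infty}R_n^*(\eta)=\sup_NR_N^*(\eta). \tag{2.1}$$

### 2.2. Proof of Theorem 2.1

Take $N=\lceil(h/\eta)^p\rceil\sim1/\varepsilon$. Choose $J$ uniformly from $\{1,\dots,N\}$, set $\mu_J=b$ and set all other means to $1$. This single-spike prior is supported on $M_{N,p}(\eta)$. The posterior probability that $J=j$ is

$$w_j=\frac{e^{(1-1/b)X_j}}{\sum_ie^{(1-1/b)X_i}}\le\frac{e^{X_j}}N,$$

and the Bayes estimate of $\log\mu_j$ is $hw_j$.

Since $\log N\sim p\lambda$ and $b=o(\lambda)$, we have $w_J\le\exp(bZ_J-\log N)\to0$ in probability. Keeping only the loss at coordinate $J$ gives

$$R_N^*(\eta)\ge\frac{h^2}N\,\mathcal E(1-w_J)^2\sim\varepsilon L^2.$$

Now apply (2.1). $\square$

## 3. The FDR functional

As in [3], define for any distribution $G$ on $[0,\infty)$

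$$T_q(G)=\inf\{t\ge0:\ \bar G(t)\ge e^{-t}/q\},\qquad\inf\varnothing=\infty.$$

Then $\hat t=T_q(G_n)$. Indeed, $X_{(k)}\ge t_k$ implies $\bar G_n(t_k)\ge k/n=e^{-t_k}/q$, so $T_q(G_n)\le\hat t$. Conversely, if $\bar G_n(t)\ge e^{-t}/q$, then $k=n\bar G_n(t)$ satisfies $X_{(k)}\ge t\ge t_k$, so $\hat t\le t$.

**LEMMA 3.1** (Single crossing). *Let $G$ be the law of $X$ in the univariate model, and let $T=T_q(G)$. If $F=\delta_1$, then $T=\infty$. Otherwise $T<\infty$, and $\bar G(t)-e^{-t}/q$ has the sign of $t-T$.*

PROOF. The function $e^t\bar G(t)=\mathcal Ee^{(1-1/\mu)t}$ equals $1$ at $t=0$. It is constant if $F=\delta_1$. Otherwise it increases strictly and continuously to $\infty$. $\square$

The next lemma lets us dispense with any upper bound on the threshold.

**LEMMA 3.2** (Discarded observations). *For every $G$ and every $y>0$,*

$$G\{x:\ y\le x<T_q(G)\}\le e^{-y}/q.$$

PROOF. Either the set is empty, or $y<T_q(G)$ and so $\bar G(y)<e^{-y}/q$. $\square$

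To connect this with estimation, write the loss from thresholding $\mu z$ at $t\in[0,\infty]$ as

$$\ell(\mu,z,t)=\log^2(\mu)\,1_{\{\mu z<t\}}+\log^2(z)\,1_{\{\mu z\ge t\}}.$$

Since $0\le\log\mu=\log(\mu z)-\log z$,

$$\sqrt{\ell(\mu,z,t)}\le|\log z|+\log_+\big(\mu z\,1_{\{\mu z<t\}}\big). \tag{3.1}$$

## 4. Ideal FDR thresholding

This section takes place in the univariate model, with $G$ the law of $X$ and $T=T_q(G)$. The *ideal risk* is

$$\rho(F)=\mathcal E\,\ell(\mu,Z,T).$$

**THEOREM 4.1.** *As $\eta\to0$,*

$$(\kappa+o(1))\,\varepsilon L^2\le\sup_{F\in\mathcal F_p(\eta)}\rho(F)\le(K+o(1))\,\varepsilon L^2.$$

### 4.1. Proof of Theorem 4.1

*Lower bound.* Put $m=\lambda L$ and $\gamma=(\eta/\log m)^p\sim\varepsilon$. The distribution $F=(1-\gamma)\delta_1+\gamma\delta_m$ lies in $\mathcal F_p(\eta)$, and the equation $e^T\bar G(T)=1/q$ reads

$$e^{(1-1/m)T}=1+\frac1{\kappa\gamma}.$$

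Thus $T\sim p\lambda$. It follows that $T/m\to0$, and hence $e^{-T}\sim\kappa\gamma$. The event $\{\mu=1,\ Z\ge T\}$ alone gives

$$\rho(F)\ge(1-\gamma)e^{-T}\log^2T\sim\kappa\varepsilon L^2.$$

*Upper bound.* Let $F\in\mathcal F_p(\eta)$. Since $\rho(\delta_1)=0$, we may assume $T<\infty$. Define the events "weak," "strong" and "error" by

$$W=\{\theta\le h\},\qquad S=\{\theta>h\},\qquad D=(W\cap\{X\ge T\})\cup(S\cap\{X<T\}).$$

By Markov's inequality,

$$P(S)\le(\eta/h)^p=O(\varepsilon). \tag{4.1}$$

The next two lemmas hold uniformly over these $F$. They are proved in Sections 4.2 and 4.3.

**LEMMA 4.1** (Frequency of errors). *For small $\eta$ we have $T>p\lambda/2$, and*

$$P(D)\le K\,P(S)+o(\varepsilon).$$

**LEMMA 4.2** (Price of errors). *We have*

$$\rho(F)\le\mathcal E[\theta^21_W]+h^2P(D)+o(\varepsilon L^2).$$

Combining them and using $\min(\theta,h)^2\le h^{2-p}\theta^p$, we obtain

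$$\rho(F)\le K\,\mathcal E\min(\theta,h)^2+o(\varepsilon L^2)\le Kh^{2-p}\eta^p+o(\varepsilon L^2)=(K+o(1))\,\varepsilon L^2.\qquad\square$$

### 4.2. Proof of Lemma 4.1

Let $t\ge a=p\lambda/2$, and split $W$ at $\theta=t^{-2}$.

If $\theta\le t^{-2}$, then $1/\mu\ge1-t^{-2}$, so $P(X\ge t\mid\mu)=e^{-t/\mu}\le e^{1/t}e^{-t}$. The rest of $W$ has probability at most $\eta^pt^{2p}$ by Markov's inequality, and there $e^{-t/\mu}\le e^{-t/b}$. Hence

$$P(W,\,X\ge t)\le e^{1/t}e^{-t}+\eta^pt^{2p}e^{-t/b}.$$

The function $t^{2p}e^{-t/b}$ decreases for $t\ge2pb$, and $2pb\le a\le\lambda$ for small $\eta$. On $[a,\infty)$ it is therefore at most $\exp(2pL-pL^2/2)=o(L^{-p})$. This shows that weak coordinates behave like noise:

$$P(W,\,X\ge t)\le(1+o(1))e^{-t}+o(\varepsilon),\qquad\text{uniformly in }t\ge a. \tag{4.2}$$

First take $t=a$. Since $\varepsilon=o(\eta^{p/2})=o(e^{-a})$, (4.1) and (4.2) give $\bar G(a)\le(1+o(1))e^{-a}<e^{-a}/q$ for small $\eta$. By Lemma 3.1, $T>a$.

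We may now take $t=T$. Put $\alpha=P(W,\,X\ge T)$ and $\beta=P(S,\,X\ge T)$. Lemma 3.1 gives $e^{-T}=q(\alpha+\beta)$, so (4.2) becomes

$$\alpha\le(q+o(1))(\alpha+\beta)+o(\varepsilon).$$

Solving for $\alpha$ and using $\beta=O(\varepsilon)$ yields $\alpha\le\kappa\beta+o(\varepsilon)$. Consequently,

$$P(D)=\alpha+(P(S)-\beta)\le\kappa\beta+(P(S)-\beta)+o(\varepsilon)\le K\,P(S)+o(\varepsilon).\qquad\square$$

### 4.3. Proof of Lemma 4.2

Put $s=2\lambda$, $g(y)=\log_+(y)\,1_{\{y>s\}}$ and

$$Y=X\,1_{\{X<T\}},\qquad H=\theta\,1_{W\setminus D}+(\log s)\,1_D.$$

We claim that, for small $\eta$,

$$\sqrt{\ell(\mu,Z,T)}\le H+|\log Z|\,1_S+g(Y)+g(Z). \tag{4.3}$$

There are four cases.

- On $W\cap\{X<T\}$, the left side is $\theta=H$.
- On $S\cap\{X\ge T\}$, it is $|\log Z|$.
- On $W\cap\{X\ge T\}$, Lemma 4.1 gives $Z\ge T/b>1$, so it is $\log Z\le\log s+g(Z)$.
- On $S\cap\{X<T\}$, it is at most $|\log Z|+\log s+g(Y)$, by (3.1).

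The last three terms of (4.3) have $L^2$-norm $O(\sqrt\varepsilon)$. For the first, use (4.1), the independence of $Z$ and $S$, and $\mathcal E\log^2Z<\infty$. For the second, Lemma 3.2 gives $P(Y\ge y)\le e^{-y}/q$ for $y>0$. As $\log^2y\le y$ for $y\ge1$, and $p<2$,

$$\mathcal Eg(Y)^2\le\mathcal E[Y1_{\{Y>s\}}]\le(s+1)e^{-s}/q=(2\lambda+1)\eta^2/q=o(\varepsilon).$$

The same bound holds with $Z$ in place of $Y$.

Next, $\log s\sim h$, and $P(D)=O(\varepsilon)$ by Lemma 4.1 and (4.1). Therefore

$$\mathcal EH^2\le\mathcal E[\theta^21_W]+h^2P(D)+o(\varepsilon L^2).$$

This is $O(\varepsilon L^2)$, since $\mathcal E[\theta^21_W]\le h^{2-p}\eta^p$. Minkowski's inequality applied to (4.3) now gives

$$\rho(F)\le\big(\|H\|_2+O(\sqrt\varepsilon)\big)^2=\mathcal EH^2+O(\varepsilon L),$$

and the lemma follows. $\square$

## 5. Asymptotic risk of FDR thresholding

We return to the model (1.1), with deterministic means. In this section $\eta>0$ is fixed.

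**THEOREM 5.1.** *We have*

$$\lim_{n\to\infty}\ \sup_{\mu\in M_{n,p}(\eta)}R_n(\hat\mu^{FDR},\mu)=\sup_{F\in\mathcal F_p(\eta)}\rho(F)<\infty.$$

This follows by compactness from one lemma.

**LEMMA 5.1** (Convergence of risk). *The risk $R_n(\hat\mu^{FDR},\mu)$ is bounded by a constant depending only on $q$. If the empirical distributions $F_n$ of vectors $\mu^{(n)}\in[1,\infty)^n$ converge weakly to $F$ along a sequence of $n\to\infty$, then $R_n(\hat\mu^{FDR},\mu^{(n)})\to\rho(F)$ along that sequence.*

### 5.1. Proof of Theorem 5.1

Choose vectors $\mu^{(n)}\in M_{n,p}(\eta)$, along a subsequence, whose risks tend to the upper limit of the worst risks. By the moment constraint, their empirical distributions are tight. A further subsequence converges weakly to some $F$, and $F\in\mathcal F_p(\eta)$ by Fatou's lemma. By Lemma 5.1 the upper limit equals $\rho(F)$, so it is at most $\sup\rho$.

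Conversely, let $F\in\mathcal F_p(\eta)$ have quantile function $Q$, with $Q(0)=1$, and set $\mu_i^{(n)}=Q((i-1)/n)$. A left Riemann sum of the nondecreasing function $\log^pQ$ is at most its integral, so $\mu^{(n)}\in M_{n,p}(\eta)$. The distribution functions of $F_n$ and $F$ differ by at most $1/n$. By Lemma 5.1, the lower limit of the worst risks is at least $\rho(F)$.

Finiteness follows from the first assertion of the lemma. $\square$

### 5.2. Proof of Lemma 5.1

Let $I$ be uniform on $\{1,\dots,n\}$ and independent of the data. The risk is the mean of

$$\ell_n=\ell(\mu_I,Z_I,\hat t).$$

Given the data, $X_I$ has law $G_n$ and $\hat t=T_q(G_n)$. By Lemma 3.2, the variable $Y_n=X_I1_{\{X_I<\hat t\}}$ therefore satisfies $P(Y_n\ge y)\le e^{-y}/q$ for $y>0$. Then (3.1) gives

$$\|\sqrt{\ell_n}\|_4\le\|\log Z\|_4+\|Y_n\|_4\le\|\log Z\|_4+(24/q)^{1/4}.$$

So the risk is bounded and the $\ell_n$ are uniformly integrable. It remains to show that $\ell_n$ converges in law to $\ell(\mu,Z,T)$, computed in the univariate model attached to $F$.

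For each $t$, the variable $\bar G_n(t)$ has mean $\int e^{-t/\mu}dF_n\to\bar G(t)$ and variance at most $1/n$. Thus $\bar G_n(t)\to\bar G(t)$ in probability. The convergence is uniform on compact intervals, because the functions are monotone and $\bar G$ is continuous.

If $t<T$, then $\bar G(u)-e^{-u}/q$ has a negative maximum on $[0,t]$, so $P(\hat t<t)\to0$. If $t>T$, then $\bar G(t)>e^{-t}/q$ by Lemma 3.1, so $P(\hat t\le t)\to1$. Hence $\hat t\to T$ in probability in $[0,\infty]$. This includes the case $T=\infty$.

The pair $(\mu_I,Z_I)$ has law $F_n\otimes\mathrm{Exp}(1)$, and $T$ is a constant. By Slutsky's lemma, $(\mu_I,Z_I,\hat t)$ converges in law to $(\mu,Z,T)$. The function $\ell$ is continuous on $[1,\infty)\times(0,\infty)\times[0,\infty]$ off the set $\{\mu z=t\}$, and $P(\mu Z=T)=0$. The continuous mapping theorem completes the proof. $\square$

## 6. Proof of Theorems 1.1 and 1.2

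By Theorems 2.1 and 5.1, the limits

$$A(\eta)=\lim_{n\to\infty}R_n^*(\eta),\qquad B_q(\eta)=\lim_{n\to\infty}\sup_{\mu\in M_{n,p}(\eta)}R_n(\hat\mu^{FDR},\mu)$$

exist, and $A(\eta)\le B_q(\eta)<\infty$. Theorems 2.1, 4.1 and 5.1 give

$$1+o(1)\le\frac{A(\eta)}{\varepsilon L^2}\le\frac{B_q(\eta)}{\varepsilon L^2}\le K+o(1),\qquad\frac{B_q(\eta)}{\varepsilon L^2}\ge\kappa+o(1).$$

Taking $q=1/2$, for which $K=1$, shows that $A(\eta)\sim\varepsilon L^2$. This is Theorem 1.1.

For general $q$, the same inequalities show that $B_q(\eta)\sim K\varepsilon L^2$. Since $A(\eta)>0$ for small $\eta$, the inner limit in Theorem 1.2 exists and equals $B_q(\eta)/A(\eta)$. This ratio tends to $K=\max\{1,q/(1-q)\}$. $\square$

## 7. Discussion

### 7.1. Generalizations

The count also handles the fixed threshold $2\lambda$. With this value in place of $T$, (4.2) gives $P(D)\le P(S)+o(\varepsilon)$, and the proof of Lemma 4.2 applies with $g(Y)=0$. The risk of a fixed threshold at a vector $\mu$ is its univariate risk at $F_n$. Thresholding at $2\log(1/\eta)$ therefore has worst risk at most $(1+o(1))\varepsilon L^2$, uniformly in $n$. This recovers Theorem 1.2 of [3].

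In Sections 3–5, independence across coordinates was used only to bound the variance of $\bar G_n(t)$. The formula $B_q(\eta)\sim K\varepsilon L^2$ thus holds when the $Z_i$ are merely pairwise independent. Section 2 uses full independence, and we make no claim about the minimax risk under dependence.

### 7.2. Relation to other work

Theorems 1.1 and 1.2 are due to Donoho and Jin [3], whose proof is the only earlier one we know. From their paper we keep the FDR functional, the ideal risk, the single-crossing property and the two-point mixture of Section 4.1. The inequality behind Lemma 3.2 appears, for the population distribution, in the proof of their Lemma 5.6. Applying it to $G_n$ is what yields uniform integrability here. The other steps compare as follows.

| Step | In [3] | Here |
|---|---|---|
| Minimax lower bound | Minimax-Bayes reduction, conditioned priors, truncated loss and an asymptotic integral | Superadditivity and one spike |
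| Worst ideal risk | Convex envelopes, separate cases in $p$, separate maximization of bias and variance, and a further lemma to combine them | The tail bound (4.2) and one count of errors |
| True versus ideal risk | Modulus of continuity of $T_q$, inequalities of Massart and Bretagnolle, two ranges of thresholds, and transfer from random to fixed means | Weak convergence at a random coordinate |

The role of $q=1/2$, and its explanation by the balance of true and false discoveries, go back to the Gaussian theory of Abramovich, Benjamini, Donoho and Johnstone [1]. That paper treats the more delicate regime in which $\eta$ depends on $n$. So do Jiang and Zhang [6], for smooth threshold rules in Gaussian noise. Neuvial and Roquain [9] bound the misclassification risk of FDR thresholding in two-group models. Their bounds are relatives of Lemma 4.1 and also contain the factor $q/(1-q)$.

Three further devices are borrowed. Single-spike priors on independent blocks are standard in sparse Gaussian lower bounds; see Johnstone [7] and Mukherjee and Johnstone [8]. Deducing convergence of the FDR threshold from convergence of the empirical distribution follows Genovese and Wasserman [5], Storey, Taylor and Siegmund [11], and Ferreira and Zwinderman [4]. Treating $F_n$ as a prior is the compound decision viewpoint of Robbins [10].
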